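\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\title{A general typical structure theorem for intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many Erd\H{o}s--Ko--Rado theorems are proved by applying the Delsarte--Hoffman ratio bound to a vertex-transitive graph. We show that, under mild quantitative conditions, such a proof by itself determines the typical structure: almost every intersecting family is contained in a largest one. It also yields a stability theorem of Hilton--Milner type. Earlier results on typical structure each needed a stability theorem for the setting at hand. Ours does not even need the largest families to be known.

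As a consequence, almost all $t$-set-intersecting families of permutations are trivial, which answers a question of Balogh, Das, Delcourt, Liu and Sharifzadeh. In large rank and over every finite field, we also find the typical structure of intersecting families of $k$-subspaces of $\bF_q^n$ for all $n\ge 2k$, of generators of polar spaces meeting the ratio bound, and of complete flags in even dimension.

The proof uses symmetry and integrality to round an approximately extremal set to an exactly extremal one, and combines this with graph containers.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Erd\H{o}s--Ko--Rado theorem has analogues for permutations, subspaces, finite geometries and many other objects (see \cite{gm}). Each says how large an intersecting family can be. Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{bddls} asked what a \emph{typical} intersecting family looks like. They showed, for hypergraphs, permutations and vector spaces in wide ranges of parameters, that it lies inside a largest one.

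For $k$-uniform hypergraphs on $[n]$ their range was extended by Frankl and Kupavskii \cite{fk}, by Balogh, Das, Liu, Sharifzadeh and Tran \cite{bdlst}, by Balogh, Garcia, Li and Wagner \cite{bglw} and by Yang \cite{yang}. Li \cite{li} recently settled the last cases, $n=2k+1$ and $n=2k+2$.

All of these arguments rest on a stability theorem for the structure in question, such as the Hilton--Milner theorem or one of its relatives. These theorems are proved one setting at a time, and usually well after the extremal result. The extremal results, by contrast, very often share a single proof, namely the ratio bound. In this paper we show that this common proof already implies both stability and typical structure.

We state the general results in Section~\ref{subsec-gen}. We apply them to permutations in Section~\ref{subsec-sn}, to vector spaces in Section~\ref{subsec-vs}, and to polar spaces and flags in Section~\ref{subsec-polar}. Logarithms are binary throughout.

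\subsection{Tight graphs}\label{subsec-gen}

Let $\Gamma$ be a graph with at least one edge on a set $\Omega$ of $N$ vertices, and let $\alpha$ be its independence number. In applications two objects are adjacent when they fail to intersect, so independent sets are intersecting families. We call an independent set \emph{trivial} if it is contained in an independent set of size $\alpha$.

\begin{definition}\label{def-tight}
Let $K\ge200$ and $\Delta>0$. The graph $\Gamma$ is \emph{$(K,\Delta)$-tight} if there are a vertex-transitive group $G$ of automorphisms and a real symmetric $G$-invariant matrix $A$, indexed by $\Omega$, with the following properties.
\begin{itemize}
\item[(T1)] $A_{xy}=0$ unless $xy$ is an edge, $|A_{xy}|\le1/\Delta$ for all $x,y$, and every row of $A$ sums to $N/\alpha-1$.
\item[(T2)] Every eigenvalue of $A$ lies in $\{-1\}\cup[-1+1/K,K]$, and $V=\ker(A+\Id)$ has dimension at most $K-1$.
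\item[(T3)] There is an integer vector $z$ orthogonal to $V$ with $\sum_xz_x\ne0$ and $\sum_x|z_x|\le K$.
\end{itemize}
\end{definition}

The row sum and the least eigenvalue say exactly that $A$ proves a tight ratio bound. The weights may be negative. If $A$ is a multiple of the adjacency matrix, then $\Delta$ is the absolute value of the least eigenvalue of $\Gamma$.

Condition (T3) asks for one small signed design. A clique of size $N/\alpha$ provides one, and so does a suitable sparse graph on $\Omega$ (Lemma~\ref{lem-design}). In our applications $K$ is polynomial in the size of the underlying ground set, and $\Delta$ is far larger. Our main result is the following.

\begin{theorem}\label{thm-count}
Let $\Gamma$ be $(K,\Delta)$-tight with $\Delta\ge K^{18}\log N$, and let $T$ be the number of its maximum independent sets. Then at most $2^{\alpha-\Delta/K^{17}}$ independent sets are non-trivial. The total number of independent sets is $(T+\delta)2^\alpha$, where $|\delta|\le2^{-\Delta/K^{17}}$.
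\end{theorem}

A polynomial condition on $\Delta$ is necessary. The Kneser graph $KG(2k+1,k)$ is $(2k+1,k)$-tight for large $k$, and almost all of its independent sets are non-trivial \cite{bddls,li}.

The first step towards Theorem~\ref{thm-count} is a general stability theorem, which needs no assumption on $\Delta$.

\begin{theorem}\label{thm-stab}
Let $\Gamma$ be $(K,\Delta)$-tight, and let $I$ be an independent set with $|I|\ge\alpha-N/K^8$. Then some maximum independent set $S$ satisfies $|I\triangle S|\le4K(\alpha-|I|)$. Consequently, every non-trivial independent set has size at most
\[\alpha-\min\{N/K^8,\ \Delta/(4K)\}.\]
\end{theorem}

Triviality is also typical among much smaller families.

\begin{theorem}\label{thm-fixed}
Let $\Gamma$ be $(K,\Delta)$-tight, and suppose that for every edge $xy$ the $G$-orbit of $(x,y)$ has size at least $\Delta N$. If $K^{18}(\alpha/\Delta)\log N\le m\le\alpha$, then the proportion of independent sets of size $m$ that are non-trivial is at most $N^{-K^2/4}$.
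\end{theorem}

\subsection{Permutations}\label{subsec-sn}

A family in $S_n$ is \emph{$t$-set-intersecting} if any two of its members $\sigma,\pi$ satisfy $\sigma(X)=\pi(X)$ for some $t$-set $X$. Ellis \cite{ellis} showed that, for fixed $t$ and large $n$, the largest such families are the cosets $\{\sigma:\sigma(X)=Y\}$ with $|X|=|Y|=t$. The last question in \cite{bddls} asks whether these are also typical. They are.

\begin{theorem}\label{thm-perm}
Fix $t\ge1$ and let $n\to\infty$. Almost every $t$-set-intersecting family in $S_n$ is contained in a coset of the stabiliser of a $t$-set. The number of $t$-set-intersecting families is $\big(\binom nt^2+o(1)\big)2^{t!(n-t)!}$.
\end{theorem}

\subsection{Vector spaces}\label{subsec-vs}

A family of $k$-subspaces of $\bF_q^n$ is \emph{intersecting} if no two members meet only in $0$. For $n\ge2k$ the largest families have size ${n-1\brack k-1}_q$. They consist of all $k$-subspaces through a point or, when $n=2k$, of all $k$-subspaces of a hyperplane (see \cite{gm,tanaka}).

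The typical structure was found in \cite{bddls} for $n\ge2k+1$, apart from the case $q=2$, $n=2k+1$. These restrictions come from the Hilton--Milner theorem used there. For large $k$ we can remove them.

\begin{theorem}\label{thm-vec}
Let $k\ge100$ and $n\ge2k$. As $q^n\to\infty$, almost all intersecting families of $k$-subspaces of $\bF_q^n$ are trivial. Their number is $\big(c{n\brack1}_q+o(1)\big)2^{{n-1\brack k-1}_q}$, where $c=2$ if $n=2k$ and $c=1$ otherwise. Moreover, almost all intersecting families of size $m$ are trivial whenever $q^{20n}\le m\le{n-1\brack k-1}_q$.
\end{theorem}

\subsection{Polar spaces and flags}\label{subsec-polar}

The \emph{generators} of a finite classical polar space of rank $d$ are its maximal totally isotropic or totally singular subspaces. Pepe, Storme and Vanhove \cite{psv} studied the largest families of pairwise intersecting generators. The ratio bound is attained in every type except the Hermitian spaces $H(2d-1,q)$ with $d$ odd.

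Two complete flags $E,E'$ of $\bF_q^{2d}$ are \emph{opposite} if $E_i\cap E'_{2d-i}=0$ for every $i$, and a family of flags is intersecting if it contains no opposite pair. De Beule, Mattheus and Metsch \cite{dmm} found the maximum size of such a family. Heering, Lansdown and Metsch \cite{hlm} classified the largest families when $q$ is large in terms of $d$. Since we need no classification, we can treat every $q$.

\begin{theorem}\label{thm-geom}
Let $d\ge100$, and consider either
\begin{itemize}
\item[(a)] the generators of a classical polar space of rank $d$ over $\bF_q$, other than $H(2d-1,q)$ with $d$ odd, and put $K=q^{2d+6}$; or
\item[(b)] the complete flags of $\bF_q^{2d}$, and put $K=q^{3d}$.
\end{itemize}
Let $T$ be the number of largest intersecting families and $\alpha$ their size. As $q^d\to\infty$, there are $(T+o(1))2^\alpha$ intersecting families, and almost all of them are trivial. Almost all intersecting families of size $m$ are trivial whenever $K^{20}\le m\le\alpha$. Every intersecting family of size greater than $(1-K^{-8})\alpha$ is trivial.
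\end{theorem}

\medskip

Section~\ref{sec-meth} contains the proofs of the three general theorems. In Sections~\ref{sec-perm}, \ref{sec-vs} and~\ref{sec-polar} we check tightness in each setting, and Section~\ref{sec-cr} lists some limitations and open questions.

We write $\Gamma(R)$ for the set of vertices with a neighbour in $R$, and $A(X,Y)=\sum_{x\in X,y\in Y}A_{xy}$. The Euclidean norm of a vector $f$ is $|f|$. The norms $\|f\|_p$ are taken with respect to the uniform probability measure.

\section{The general method}\label{sec-meth}

Throughout this section $\Gamma$ is $(K,\Delta)$-tight, and
\[\ep=K^{-8},\qquad\psi=\ep\Delta.\]
There are three stages. We first show that a large set spanning few edges is close to a maximum independent set. We then place each non-trivial independent set in a container whose size falls short of $\alpha$ by much more than the cost of describing it. Finally we sum over the containers.

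\subsection{The ratio bound}

Let $U=V\oplus\langle\one\rangle$, a $G$-invariant space of dimension at most $K$, and let $P$ be the orthogonal projection onto $U$. Let $J$ be the all-ones matrix and put $Q=\Id+A-J/\alpha$. By (T1) and (T2), $Q$ vanishes on $U$, and its eigenvalues on $U^\perp$ are at least $1/K$. Hence
\begin{equation}\label{eq-gap}
f^{\mathsf T}Qf\ge|f-Pf|^2/K\qquad\text{for all }f\in\bR^\Omega.
\end{equation}
For $F\subset\Omega$ we write
\begin{equation}\label{eq-form}
Q(F)=1_F^{\mathsf T}Q1_F=\frac{|F|}{\alpha}(\alpha-|F|)+A(F,F).
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{lem-max}
Let $S$ be a maximum independent set. Then $1_S\in U$. Every vertex $v\notin S$ satisfies $A(\{v\},S)=1$, and so has at least $\Delta$ neighbours in $S$. Moreover, $T\le2^K$.
\end{lemma}

\begin{proof}
By \eqref{eq-form} we have $Q(S)=0$, so $1_S\in U$ by \eqref{eq-gap}. Thus $Q1_S=0$, that is, $A1_S=\one-1_S$. A vector in $U$ is determined by its values on a suitable set of $\dim U$ coordinates, so $U$ contains at most $2^K$ vectors with entries in $\{0,1\}$.
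\end{proof}

\begin{lemma}\label{lem-flat}
Let $G$ act transitively on a finite set $X$, and let $\Pi$ be the orthogonal projection onto an invariant subspace of $\bR^X$ of dimension $r$. Then $|\Pi_{xy}|\le r/|X|$ for all $x,y$. Every $u$ in the subspace satisfies $\|u\|_\infty\le r\|u\|_1$.
\end{lemma}

\begin{proof}
By transitivity $\Pi$ has constant diagonal, and its trace is $r$. As $\Pi$ is positive semidefinite, no entry exceeds $r/|X|$ in absolute value. The second claim follows from $u=\Pi u$.
\end{proof}

\subsection{Stability}

By \eqref{eq-gap}, the indicator of a nearly extremal set is close to $U$. The usual next step is a theorem of Friedgut--Kalai--Naor type \cite{fkn} that describes the Boolean functions close to $U$; see for example \cite{dt,eff}. As in proofs of such theorems, we examine $g^2-g$, where $g$ is the projection of the indicator. However, we make no attempt to describe $g$. We round it pointwise, and show that the result is exactly extremal.

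Say that a set $F$ is \emph{spoilt} if, for some edge $xy$, at least a $1/(2K^2)$ proportion of the pairs in the $G$-orbit of $(x,y)$ lie in $F\times F$.

\begin{prop}\label{prop-round}
Suppose $|F|\ge\alpha-\ep N$ and $A(F,F)\le\ep N$. Then $|F|\le\alpha+\ep N$. If $F$ is not spoilt, there is a maximum independent set $S$ with
\[|F\triangle S|\le4K\,Q(F)\le8K\ep N.\]
\end{prop}

\begin{proof}
Since $Q(F)\ge0$, equation \eqref{eq-form} gives $|F|\le\alpha+\ep N$. It also gives $Q(F)\le2\ep N$. Put $f=1_F$, $g=Pf$ and $\eta=\|f-g\|_2$. By \eqref{eq-gap},
\[\eta^2\le K\,Q(F)/N\le2K^{-7},\qquad\text{so}\qquad K^3\eta\le1/10.\]

\emph{Step 1: rounding.} Since $f^2=f$, we have $g^2-g=(g-f)(g+f-1)$. Also $\|g+f-1\|_2\le\|2f-1\|_2+\eta\le2$, so $\|g^2-g\|_1\le2\eta$ by Cauchy--Schwarz. The function $g^2-g$ lies in the span of the products of two elements of $U$. This span is invariant and has dimension at most $K^2$. Lemma~\ref{lem-flat} therefore gives $\|g^2-g\|_\infty\le2K^2\eta$.

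Every real number $y$ is within $2|y^2-y|$ of $0$ or $1$. Let $h(x)$ be the point of $\{0,1\}$ nearest to $g(x)$, and write $h=1_S$. Then
\begin{equation}\label{eq-unif}
\|h-g\|_\infty\le4K^2\eta\le\frac2{5K}.
\end{equation}
We have $|h-g|\le|f-g|$ at every point, and so $|F\triangle S|=N\|f-h\|_2^2\le4N\eta^2\le4K\,Q(F)$.

\emph{Step 2: $S$ has size exactly $\alpha$.} Let $z$ be as in (T3), and let $s=\sum_xz_x$. If $u\in U$ has mean $\bar u$ and $\gamma\in G$, then $u\circ\gamma-\bar u\one\in V$. Hence
\[\sum_xz_x\,u(\gamma x)=s\bar u.\]
Taking $u$ to be the indicator of a maximum independent set shows that $s\alpha/N$ is an integer. Now take $u=g$, whose mean is $|F|/N$. By \eqref{eq-unif},
\[\Big|\sum_xz_x\,h(\gamma x)-\frac{s\alpha}N\Big|\le K\cdot\frac2{5K}+K\ep<1.\]
Both terms on the left are integers, so they are equal for every $\gamma$. Averaging over $\gamma\in G$ gives $s|S|/N=s\alpha/N$. Since $s\neq0$, we conclude that $|S|=\alpha$.

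\emph{Step 3: $S$ is independent.} Suppose $S$ contains an edge $xy$, and let $O$ be the orbit of $(x,y)$. The function $\phi(v,w)=g(v)g(w)$ lies in an invariant subspace of $\bR^O$ of dimension at most $K^2$, and $\phi(x,y)\ge0.99$ by \eqref{eq-unif}. By Lemma~\ref{lem-flat}, the mean of $|\phi|$ over $O$ is at least $0.99/K^2$.

Each coordinate of a uniformly random pair $(v,w)\in O$ is uniform on $\Omega$. By Cauchy--Schwarz, the mean of $|g(v)g(w)-f(v)f(w)|$ is therefore at most $\eta\|g\|_2+\eta\|f\|_2\le2\eta\le1/(5K^3)$. So the mean of $f(v)f(w)$ is at least $1/(2K^2)$, and $F$ is spoilt.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stab}]
An independent set $I$ is not spoilt, and $Q(I)\le\alpha-|I|$ by \eqref{eq-form}. Proposition~\ref{prop-round} gives the required $S$. If $I$ is non-trivial, it contains a vertex outside $S$. By Lemma~\ref{lem-max} this vertex has at least $\Delta$ neighbours in $S$, and none of them is in $I$. Thus $\Delta\le4K(\alpha-|I|)$.
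\end{proof}

\subsection{Containers}

We use the greedy procedure of Kleitman and Winston \cite{kw}, first in the whole graph and then, in the manner of Sapozhenko \cite{sap}, near a maximum independent set. For Kneser graphs, containers were combined with eigenvalues in \cite{bddls}, and local containers were used in \cite{bglw}.

For $R\subset X\subset\Omega$, let $C(X,R)$ be the set of vertices of $X\setminus\Gamma(R)$ that have fewer than $\psi$ neighbours in $X\setminus\Gamma(R)$.

\begin{lemma}\label{lem-kw}
For every independent set $I\subset X$ there is $R\subset I$ with $|R|\le|X|/\psi$ and $I\subset C(X,R)$. The set $C=C(X,R)$ induces a graph with all degrees less than $\psi$, and so $A(C,C)\le\ep|C|$.
\end{lemma}

\begin{proof}
Start with $R=\emptyset$. While some vertex of $I$ has at least $\psi$ neighbours in $X\setminus\Gamma(R)$, add it to $R$. Each step removes at least $\psi$ vertices from $X\setminus\Gamma(R)$, and none of them is in $I$. The last claim follows from (T1).
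\end{proof}

\begin{prop}\label{prop-cont}
There are collections $\cC_1,\cC_2,\dots$ of subsets of $\Omega$, with $|\cC_j|\le2^{K+2}(3N)^j$, such that every non-trivial independent set is contained in a member of some $\cC_j$. Each $C\in\cC_j$ satisfies one of the following:
\begin{itemize}
\item[(i)] $|C|\le\alpha-j\ep\psi$;
\item[(ii)] $j\le N/\psi$, $|C|\le\alpha+\ep N$, $C$ is spoilt, and $C$ induces a graph with all degrees less than $\psi$.
\end{itemize}
\end{prop}

\begin{proof}
Let $I$ be a non-trivial independent set. We construct a container $C\supset I$, in one of four cases. It will be determined by the number of the case, at most one maximum independent set, and at most three sets $R_i$ of total size $j\ge1$. We put $C$ in $\cC_j$. Since $T\le2^K$, this gives the bound on $|\cC_j|$.

Apply Lemma~\ref{lem-kw} with $X=\Omega$ to get $R_0$ and $C_0=C(\Omega,R_0)\supset I$. The graph $\Gamma$ is regular, of degree at least $\Delta>\psi$ by Lemma~\ref{lem-max}. Hence $C(\Omega,\emptyset)=\emptyset$, and $1\le|R_0|\le N/\psi$.

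\emph{Case 1: $|C_0|<\alpha-\ep N$.} Take $C=C_0$ and $j=|R_0|$. Then (i) holds.

\emph{Case 2: $|C_0|\ge\alpha-\ep N$ and $C_0$ is spoilt.} Again take $C=C_0$ and $j=|R_0|$. Then (ii) holds, by Proposition~\ref{prop-round}.

Otherwise Proposition~\ref{prop-round} gives a maximum independent set $S$ with $|C_0\setminus S|\le8N/K^7$. Start with $R_1=\emptyset$. While some vertex of $I\setminus S$ has at least $\psi$ neighbours in $S\setminus\Gamma(R_1)$, add it to $R_1$. At the end put $W=S\cap\Gamma(R_1)$, a set disjoint from $I$. As $I\not\subset S$, Lemma~\ref{lem-max} shows that at least one step is made. Thus $1\le|R_1|\le|W|/\psi$.

\emph{Case 3: $|W|\ge N/(6K^3)$.} Take $C=(C_0\setminus S)\cup(S\setminus W)$ and $j=|R_0|+|R_1|\le2N/\psi$. Then
\[\alpha-|C|\ge\frac N{6K^3}-\frac{8N}{K^7}\ge2\ep N\ge j\ep\psi.\]

\emph{Case 4: $|W|<N/(6K^3)$.} Here we cannot afford to record $R_0$, so we discard it. Let $X$ be the set of vertices outside $S$ with fewer than $\psi$ neighbours in $S\setminus W$. Then $I\setminus S\subset X$. By Lemma~\ref{lem-max} and (T1), each $v\in X$ has $A(\{v\},W)\ge1-\ep$. Since $A$ has operator norm at most $K$,
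\[(1-\ep)|X|\le A(X,W)\le K\sqrt{|X||W|},\]
and so $|X|\le2K^2|W|$. Apply Lemma~\ref{lem-kw} to $I\setminus S\subset X$ to get $R_2$ and $Y=C(X,R_2)$. Take
\[C=Y\cup(S\setminus W),\qquad j=|R_1|+|R_2|\le3K^2|W|/\psi.\]
Then $I\subset C$, and $C$ is determined by $S$, $R_1$ and $R_2$.

Put $u=1_C-1_S=1_Y-1_W$ and $\ell=|Y|+|W|$. Then $|u|^2=\ell\le3K^2|W|\le N/(2K)$. By Lemma~\ref{lem-flat},
\[|Pu|^2=u^{\mathsf T}Pu\le K\ell^2/N\le\ell/2.\]
As $Q1_S=0$, inequality \eqref{eq-gap} gives $Q(C)=u^{\mathsf T}Qu\ge\ell/(2K)$. On the other hand,
\[A(C,C)=A(Y,Y)+2A(Y,S\setminus W)\le3\ep|Y|\le\ell/(4K).\]
Hence $\frac{|C|}\alpha(\alpha-|C|)\ge\ell/(4K)$ by \eqref{eq-form}. In particular $|C|<\alpha$, and so
\[\alpha-|C|\ge\frac{\ell}{4K}\ge\frac{|W|}{4K}\ge\frac{j\psi}{12K^3}\ge j\ep\psi.\qedhere\]
\end{proof}

\subsection{Enumeration}

We shall use the following estimate twice. If $L\ge K^2\log N$, then $2^{K+2}\cdot3N\le2^{L/2}$, and hence
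\begin{equation}\label{eq-sum}
\sum_{j\ge1}|\cC_j|\,2^{-jL}\le\sum_{j\ge1}2^{-jL/2}\le2^{-L/4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Put $L=\ep\psi=\Delta/K^{16}$, so that $L\ge K^2\log N$. We claim that each $C\in\cC_j$ has at most $2^{\alpha-jL}$ independent subsets. This is clear if (i) holds.

If (ii) holds, let $O$ be an orbit showing that $C$ is spoilt. Each vertex lies in $2|O|/N$ pairs of $O$. The vertices of a maximal matching in $C$ meet every pair of $O$ inside $C$, so this matching has at least $N/(8K^2)$ edges. The number of independent subsets of $C$ is therefore at most
\[2^{\alpha+\ep N}(3/4)^{N/(8K^2)}\le2^{\alpha-\ep N}\le2^{\alpha-jL}.\]
This proves the claim. By \eqref{eq-sum}, at most $2^{\alpha-L/4}\le2^{\alpha-\Delta/K^{17}}$ independent sets are non-trivial.

By Lemma~\ref{lem-max}, two distinct maximum independent sets share at most $\alpha-\Delta$ vertices. So the number of trivial sets lies between $T2^\alpha-T^22^{\alpha-\Delta}$ and $T2^\alpha$. Since $T^22^{-\Delta}\le2^{2K-\Delta}\le2^{-\Delta/K^{17}}$, the theorem follows.
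\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
By the assumption on orbits, a spoilt set contains a vertex with at least $\Delta/(2K^2)>\psi$ neighbours in the set. So (ii) never occurs. Each $C\in\cC_j$ therefore has at most
\[\binom\alpha m\Big(\frac{|C|}\alpha\Big)^m\le\binom\alpha m2^{-jL}\]
subsets of size $m$, where now $L=m\ep\psi/\alpha\ge K^2\log N$. There are at least $\binom\alpha m$ independent sets of size $m$, and \eqref{eq-sum} completes the proof.
\end{proof}

We end this section with two tools for checking tightness.

\begin{lemma}\label{lem-design}
Let $B$ be the adjacency matrix of a $b$-regular graph on $\Omega$. Suppose $V$ lies in the sum of the eigenspaces of $B$ for integer eigenvalues $\theta_1,\dots,\theta_r$, none of which equals $b$. If $(2b)^r\le K$, then {\rm(T3)} holds.
\end{lemma}

\begin{proof}
Let $z$ be any column of $\prod_i(B-\theta_i\Id)$. This symmetric integer matrix annihilates $V$, so $z\perp V$. Also $\sum_xz_x=\prod_i(b-\theta_i)\ne0$ and $\sum_x|z_x|\le(2b)^r$.
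\end{proof}

\begin{lemma}\label{lem-unw}
Let $K\ge200$, and let $\Gamma$ be an arc-transitive graph of degree $D$. Let its least eigenvalue be $-\Delta$, with eigenspace $V$. Suppose that the ratio bound $\alpha\le N\Delta/(D+\Delta)$ is attained, that no eigenvalue lies in $(-\Delta,-3\Delta/4)$, that {\rm(T3)} holds, and that
\[\max\{D/\Delta,\ N/D,\ \dim V+1,\ \log N\}\le K,\qquad\Delta\ge K^{19}.\]
Then, as $K\to\infty$, there are $(T+o(1))2^\alpha$ independent sets, and almost all of them are trivial. Almost all independent sets of size $m$ are trivial whenever $K^{20}\le m\le\alpha$. Every independent set of size greater than $(1-K^{-8})\alpha$ is trivial.
\end{lemma}

\begin{proof}
The adjacency matrix divided by $\Delta$ shows that $\Gamma$ is $(K,\Delta)$-tight. The arcs form one orbit, of size $DN\ge\Delta N$, and $\alpha/\Delta\le N/D\le K$. Now apply Theorems~\ref{thm-count}, \ref{thm-fixed} and~\ref{thm-stab}.
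\end{proof}

\section{Set-intersecting families of permutations}\label{sec-perm}

Call a permutation a \emph{$t$-derangement} if it has no invariant $t$-set. Join $\sigma,\pi\in S_n$ when $\sigma^{-1}\pi$ is a $t$-derangement. For a partition $\lambda$ of $n$, let $U_\lambda$ be the corresponding isotypic component of $\bR^{S_n}$. We use the matrix that Ellis \cite{ellis} constructed to prove his upper bound, rescaled.

\begin{theorem}[Ellis]\label{thm-ellis}
Fix $t$ and let $n$ be large. There is a real class function $w$, supported on the $t$-derangements, such that the matrix $A_{\sigma\pi}=w(\sigma^{-1}\pi)$ has eigenvalue $\binom nt-1$ on $U_{(n)}$, eigenvalue $-1$ on $U_{(n-s,s)}$ for $1\le s\le t$, and eigenvalue $o(1)$, uniformly, on every other $U_\lambda$. In particular $\alpha=t!(n-t)!$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-perm}]
Let $G=S_n$ act by left multiplication, and put $K=n^{2t}$. We have $V=\bigoplus_{s=1}^tU_{(n-s,s)}$ and $\dim V+1\le\binom nt^2\le K$, so (T2) holds.

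The Cayley graph generated by the transpositions has degree $b=\binom n2$, and has eigenvalue $b-s(n-s+1)$ on $U_{(n-s,s)}$. Since $(2b)^t\le K$, Lemma~\ref{lem-design} gives (T3).

A $t$-derangement has fewer than $t$ fixed points and at most $n/2$ other cycles. Its centraliser thus has order at most $t!\,n^{n/2}$, and its conjugacy class has at least $n^{n/3}$ elements. So each non-zero entry of $A$ is repeated at least $n^{n/3}$ times in its row. Every row has Euclidean norm at most $K$, so the entries are at most $Kn^{-n/6}$ in absolute value. Hence (T1) holds with $\Delta=n^{n/7}$.

Theorem~\ref{thm-count} now applies. The maximum independent sets are the $\binom nt^2$ cosets \cite{ellis}, and the result follows.
\end{proof}

The original proof of this last classification quotes a statement from \cite{efp} in which Filmus \cite{filmus} found an error. For completeness we derive it independently, following the approach of Dafni, Filmus, Lifshitz, Lindzey and Vinyals \cite{dfllv}.

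Let $S$ be a largest family. By Lemma~\ref{lem-max}, $1_S$ has degree at most $t$. By \cite{dfllv}, its certificate complexity is then at most some $c=c(t)$. That is, $S$ is a union of sets $[\rho]=\{\sigma:\sigma\supset\rho\}$, where each $\rho$ is a partial injection consisting of at most $c$ pairs. Choose each $\rho$ minimal subject to $[\rho]\subset S$.

Any two of these maps $\rho,\rho'$ \emph{agree}, meaning that $\rho(X)=\rho'(X)$ for some $t$-set $X$ in both domains. Otherwise, extend them to $\sigma$ and $\pi$ so that $\pi^{-1}\sigma$ consists of the cycles of the partial map $\rho'^{-1}\rho$ and one long cycle. This is a $t$-derangement, a contradiction.

Suppose $c^2+2$ of the maps form a sunflower with core $\kappa$. For each $\rho'$, some petal avoids the at most $c^2$ pairs in $\operatorname{dom}\rho'\times\operatorname{ran}\rho'$, so $\kappa$ agrees with $\rho'$. Then $S\cup[\kappa]$ is $t$-set-intersecting, so $[\kappa]\subset S$, contradicting minimality. By the sunflower lemma there are thus only $O_t(1)$ maps, each with at least $t$ pairs. As $|S|=t!(n-t)!$, at least $t!$ of them have exactly $t$ pairs. These have a common domain and a common range, so $S$ is a coset.

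\section{Vector spaces}\label{sec-vs}

\begin{proof}[Proof of Theorem~\ref{thm-vec}]
Let $\Gamma$ be the $q$-Kneser graph, in which two $k$-subspaces are adjacent when they meet only in $0$. It is arc-transitive, and its eigenvalues (see \cite{gm}) are
\[\lambda_j=(-1)^jq^{k(k-j)+\binom j2}{n-k-j\brack k-j}_q,\qquad0\le j\le k.\]
For a point $p$, let $\chi_p$ be the indicator of the $k$-subspaces through $p$. The eigenspace of $\lambda_1$ consists of the vectors $\sum_pc_p\chi_p$ with $\sum_pc_p=0$.

We verify the hypotheses of Lemma~\ref{lem-unw} with $K=q^n$. For $j<k$,
\[\frac{|\lambda_{j+1}|}{|\lambda_j|}=q^{j-k}\,\frac{q^{k-j}-1}{q^{n-k-j}-1}\le\frac12.\]
So $\lambda_1$ is the least eigenvalue, and the gap condition holds. We have $1+D/\Delta=(q^n-1)/(q^k-1)$, so the family of all $k$-subspaces through a point attains the ratio bound. Furthermore,
\[\dim V+1={n\brack1}_q\le K,\qquad N\le4q^{k(n-k)}\le4D,\qquad\log N\le K,\]
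and $\Delta\ge q^{(k-1)(n-k)}\ge K^{19}$.

Let $H\le\mathrm{PGL}_n(q)$ be a Singer subgroup, which acts regularly on the points. Fix a $k$-subspace $X$, and let $z_Y$ be the number of $h\in H$ with $hX=Y$. Then $z^{\mathsf T}\chi_p={k\brack1}_q$ for every $p$, so $z\perp V$. Also $z\ge0$ and $\sum_Yz_Y=|H|\le K$. This gives (T3). The theorem now follows from Lemma~\ref{lem-unw} and the description of the largest families in Section~\ref{subsec-vs}.
\end{proof}

\section{Polar spaces and flags}\label{sec-polar}

In both parts of Theorem~\ref{thm-geom} the graph is arc-transitive, and we check the remaining hypotheses of Lemma~\ref{lem-unw}.

\begin{proof}[Proof of Theorem~\ref{thm-geom}(a)]
We use the following facts (see \cite{bcn,psv}). A polar space has a parameter $e\in\{0,\frac12,1,\frac32,2\}$, with $q^e$ a power of the characteristic, and $e=\frac12$ corresponds to $H(2d-1,q)$. There are $N=\prod_{i=0}^{d-1}(q^{i+e}+1)$ generators, and $N/(q^{d-1+e}+1)$ of them pass through any given point. There is an orthogonal decomposition $\bR^\Omega=V_0\oplus\dots\oplus V_d$ such that on $V_j$ the disjointness graph $\Gamma$ and the dual polar graph have the respective eigenvalues
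\[\lambda_j=(-1)^jq^{\binom d2+(d-j)(e-j)},\qquad\theta_j=q^e{d-j\brack1}_q-{j\brack1}_q.\]

The exponent in $\lambda_j$ is strictly convex in $j$. If $e=0$ and $d$ is odd, then $\lambda_d=-\lambda_0$ is the least eigenvalue. In this case $\Gamma$ is bipartite and attains the ratio bound. In every other case allowed by the theorem, comparing $j=1$ with the largest odd $j\le d$ shows that $\lambda_1$ is least. Then $D/\Delta=q^{d-1+e}$, and the generators through a point attain the bound.

In all cases $V$ is the sum of at most two of the spaces $V_j$ with $j\ge1$, and
\[D/\Delta\le q^{d+1},\qquad\Delta\ge q^{\binom{d-1}2}\ge K^{19}.\]
Each $|\lambda_j|$ is a power of the characteristic, which gives the gap condition. We have $N/D=\prod_{i<d}(1+q^{-i-e})<5$ and $\log N\le K$. The trace of the square of the adjacency matrix is $ND$, so
\[\dim V\le ND/\Delta^2\le5q^{2d+2}\le K-1.\]
Finally, the dual polar graph has degree $b=\theta_0\le q^{d+2}$, and the $\theta_j$ are distinct integers. As $(2b)^2\le K$, Lemma~\ref{lem-design} gives (T3).
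\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-geom}(b)]
The opposition graph has degree $D=q^{d(2d-1)}$, and it has $N\le2^{2d}D$ vertices. By work of De Beule, Mattheus and Metsch \cite{dmm}, summarised in \cite[Section~3]{hlm}, its least eigenvalue is $-q^{2d(d-1)}$ and the ratio bound is attained. Moreover, $V$ has dimension $d(q^{2d}-q)/(q-1)$. It is spanned by the functions $\chi^i_p$, for points $p$ and $1\le i\le d$, given by
\[\chi_p^i(E)=\begin{cases}q^i&\text{if }p\subset E_d\text{ and }p\not\subset E_{d-i},\\-1&\text{if }p\subset E_{d+i}\text{ and }p\not\subset E_d,\\0&\text{otherwise.}\end{cases}\]
All the numerical conditions of Lemma~\ref{lem-unw} follow. Brouwer \cite{brouwer} proved that the square of every eigenvalue is a power of $q$. Hence every other negative eigenvalue is at least $-\Delta/\sqrt2$, which gives the gap condition.

Let $z$ count, with multiplicity, the images of a fixed flag $E$ under a Singer subgroup. Then $z\ge0$, the entries of $z$ sum to ${2d\brack1}_q\le K$, and
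\[z^{\mathsf T}\chi_p^i=\sum_{p'}\chi^i_{p'}(E)=q^i\,\frac{q^d-q^{d-i}}{q-1}-\frac{q^{d+i}-q^d}{q-1}=0.\]
So (T3) holds.
\end{proof}

\section{Concluding remarks}\label{sec-cr}

We have shown that a tight eigenvalue bound, together with symmetry and large degree, forces almost all intersecting families to be trivial. The general theorem also recovers known results without their stability inputs. For instance, the argument of Section~\ref{sec-perm} applies to the weights of Ellis, Friedgut and Pilpel \cite{efp} for $t$-intersecting permutations.

For large $n>2k$, the Kneser graph $KG(n,k)$ is $\big(n,\binom{n-k-1}{k-1}\big)$-tight, with $z$ the indicator of the cyclic intervals. Thus Theorem~\ref{thm-count} shows that almost all intersecting hypergraphs are trivial when $k\ge21$ and $n\ge2k+20$. This falls short of the sharp range $n\ge2k+2$ obtained in \cite{yang,li}. Similarly, our geometric results do not cover small ranks, and Theorem~\ref{thm-stab} does not identify the largest non-trivial family. It would be interesting to find the least exponent that can replace $18$ in Theorem~\ref{thm-count}. The graph $KG(2k+1,k)$ shows that it is at least $1$.

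Condition (T3) was used only to show that the rounded set has size exactly $\alpha$. Can it be dropped? A harder problem is to treat settings in which the ratio bound is not attained, such as the spaces $H(2d-1,q)$ with $d$ odd.

\end{document}
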